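\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Soc}{\operatorname{Soc}^{gr}}

\begin{document}

\title{A short proof of the structure theorems for graded semi-simple
Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hazrat and Rangaswamy computed the graded socle of the Leavitt path algebra $L$
of an arbitrary graph. They showed that $L$ equals its graded socle if and only
if every graded-simple $L$-module is finitely presented, if and only if $L$ is
graded self-injective, and they described the graphs for which this happens.
We give short, self-contained proofs of these theorems. An infinite emitter, or
an infinite path that never stops branching, produces a maximal graded submodule
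of some $Lv$ which is an infinite direct sum. This one submodule locates the
socle, gives a graded-simple module that is not finitely presented, and rules
out self-injectivity.
\end{abstract}

\section{Introduction and Preliminaries}

The socle of a Leavitt path algebra $L$ was determined in \cite{AMMS}, and the
self-injective Leavitt path algebras in \cite{ARS}. Taking the $\mathbb Z$-grading
into account, Hazrat and Rangaswamy \cite{HR} obtained three structure theorems.
The first describes the graded socle as a direct sum of graded matrix algebras
\cite[Theorem 2.10]{HR}. The second characterizes the algebras whose graded-simple
modules are all finitely presented \cite[Theorem 4.5]{HR}, and the third those
which are graded self-injective \cite[Theorem 6.7]{HR}. In both cases the answer
is the class of graded semi-simple algebras. We prove the three theorems below,
for all graphs and all fields, as Theorems \ref{socle}, \ref{fp} and \ref{inj}.

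In \cite{HR} each theorem has its own tools. The first uses the reduction theorem
of \cite{AMMS} and the structure theory of \cite{AAPS}. The second uses the graded
von Neumann regularity of $L$ \cite{H} and non-isomorphism results for simple
modules. The third uses the regularity of $L_0$, a theorem on endomorphism rings of
injective modules, and a comparison of infinite dimensions. Later work has added
equivalent conditions, such as Baer conditions \cite{HV1}, chain conditions
\cite{V1} and, for finite graphs, a condition on the graded type \cite{HRS}. There
is also a topological approach through groupoids. Ahmadi \cite{A} derives the same
graph condition from the graded local Baer property by showing that the compact
open sets of boundary paths are extremally disconnected. Buhphang, Clark, Goswami
and Steinberg \cite{BCGS} obtain extremal disconnectedness from the ungraded
self-injectivity of a Steinberg algebra.

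None of these results is needed here. We make one computation with monomials,
which recognizes graded-simple modules (Lemma \ref{simple}). It shows that a
failure of the graph condition gives a maximal graded submodule of some $Lv$
generated by infinitely many orthogonal idempotents (Lemma \ref{key}). The hard
direction of each theorem then takes a few lines. Besides the elementary rules
recalled below, we use only K\"onig's lemma, Schanuel's lemma and the basic
properties of semi-simple modules.

Several ingredients have precedents. Isolating one term by a ghost path, as in
Lemma \ref{simple}, is Chen's method for proving simplicity \cite{C}. The simple
quotients in Lemma \ref{key} are known modules: see \cite{R} for infinite emitters,
\cite{C} for irrational paths, \cite{NN,V2} for graded modules attached to periodic
paths, and \cite{AMT,AN} for presentations of Chen modules. Orthogonal idempotents
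along a path occur in \cite[Section 6]{HR}. Dividing an infinite family of
idempotents in two and extending a projection is Ara's argument for infinite
emitters \cite[Lemma 6.3]{HR}. What we add is the observation that the maximality
of the submodule suffices for all three theorems, with no need to identify the
quotient or to treat cycles with exits separately.

\bigskip

We recall the notation; a general reference is \cite{AAS}. Let $E=(E^0,E^1,r,s)$
be a directed graph. A vertex is a \emph{sink}, a \emph{bifurcation} or an
\emph{infinite emitter} if it emits no edges, at least two edges, or infinitely
many edges. It is \emph{regular} if it is neither a sink nor an infinite emitter,
and $E$ is \emph{row-finite} if it has no infinite emitters. Paths are finite
unless called infinite, and vertices are paths of length $0$. Two paths are
\emph{comparable} if one is an initial subpath of the other. The \emph{tree}
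$T(v)$ is the set of ranges of the paths starting at $v$.

For a field $K$, the algebra $L=L_K(E)$ is generated by orthogonal idempotents
$v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to $s(e)e=e=er(e)$,
$r(e)e^*=e^*=e^*s(e)$ and
\[
\text{(CK-1)}\quad e^*f=\delta_{e,f}\,r(e),\qquad\qquad
\text{(CK-2)}\quad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
\]
We have $L=\bigoplus_v Lv$. The algebra is $\mathbb Z$-graded, with $L_n$ spanned
by the monomials $pq^*$ where $p,q$ are paths, $r(p)=r(q)$ and $|p|-|q|=n$. By
(CK-1), $p^*p=r(p)$, while $p^*q=0$ if $p$ and $q$ are not comparable.

Vertices, and hence paths, are non-zero in $L$. Indeed, $L$ acts on the vector
space whose basis consists of the infinite paths and the paths ending at
non-regular vertices. Here $v$ fixes the paths starting at $v$, $e$ prefixes $e$,
$e^*$ deletes an initial $e$, and the result is $0$ when the operation does not
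apply. Every vertex is the source of some basis element.

We call a vertex $u$ \emph{unbranched} if $T(u)$ contains no bifurcation. An
unbranched vertex is a \emph{Laurent vertex} if its tree contains a cycle
(necessarily without exits), and a \emph{line point} otherwise. If $u$ is
unbranched, so is every vertex of $T(u)$, and any two paths starting at $u$ are
comparable. Moreover (CK-2) gives $ee^*=s(e)$ for each edge on such a path, so
\begin{equation}\label{U}
qq^*=u\quad\text{for every path $q$ starting at an unbranched vertex $u$.}
\end{equation}

A non-zero graded module is \emph{graded-simple} if it has no graded submodules
other than $0$ and itself, and \emph{graded semi-simple} if it is a sum of
graded-simple submodules. As usual, such a sum can be made direct, the property
passes to graded submodules and quotients, and every graded submodule of a graded
semi-simple module is a direct summand. The \emph{graded socle} $\Soc(L)$ is the
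sum of the minimal graded left ideals. If $S$ is one of these and $b\in L$ is
homogeneous, then $Sb$ is zero or is again a minimal graded left ideal, isomorphic
to a shift of $S$. Hence $\Soc(L)$ is a two-sided ideal.

\bigskip

\textbf{Convention}: The graph $E$ and the field $K$ are arbitrary. Modules are
unital ($LM=M$), and are left modules unless we say otherwise. The $K$-linear
involution $pq^*\mapsto qp^*$ reverses products and maps $L_n$ onto $L_{-n}$, so
the left and right versions of each property of $L$ considered below are
equivalent.

\section{Graded-Simple Modules and the Graded Socle}

In this section we prove the two lemmas on which the paper rests, and use them to
find the minimal graded left ideals and the graded socle of $L$.

\begin{lemma}\label{simple}
Let $m\neq0$ be a homogeneous element of a graded $L$-module such that
$qq^*m\in\{0,m\}$ for every path $q$. Then $Lm$ is graded-simple.
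\end{lemma}

\begin{proof}
A non-zero graded submodule of $Lm$ contains an element $am\ne0$ with
$a=\sum_i k_ip_iq_i^*$ homogeneous. We show that $m\in Lam$. A term with
$q_iq_i^*m=0$ annihilates $m$, so we may assume that $q_iq_i^*m=m$ for all $i$.
Then $q_iq_i^*q_jq_j^*m=m\ne0$, so the $q_i$ are pairwise comparable. Let $q$ be
the longest of them and write $q=q_it_i$. Then
\[
am=aqq^*m=\Big(\sum_i k_i\,p_it_i\Big)q^*m .
\]
The paths $p_it_i$ all have length $\deg(a)+|q|$ and range $r(q)$. After equal
paths are collected, some path $p$ has a coefficient $k\neq0$, and $p^*$
annihilates the others. Hence $qp^*am=kqq^*m=km$.
\end{proof}

Taking $m=u$ and using \eqref{U}, we obtain the following.

\begin{corollary}\label{minimal}
If $u$ is unbranched, then $Lu$ is a minimal graded left ideal.
\end{corollary}

We next attach a set $\Omega\subseteq vL_0v$ to a vertex $v$ in each of two
situations.
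\begin{itemize}
\item[(a)] The vertex $v$ is an infinite emitter. Put $\Omega=\{ee^*:s(e)=v\}$.
\item[(b)] The vertex $v$ is the source of an infinite path $e_1e_2\cdots$
containing no unbranched vertex. Put $p_0=v$, $p_n=e_1\cdots e_n$,
$\epsilon_n=p_np_n^*$ and
\[
\Omega=\{\epsilon_n-\epsilon_{n+1}:n\geq0\}\setminus\{0\}.
\]
\end{itemize}

\begin{lemma}\label{key}
In either situation $\Omega$ is an infinite set of non-zero orthogonal idempotents,
and the graded submodule $N=\bigoplus_{d\in\Omega}Ld$ of $Lv$ has these properties:

(1) $N$ is not finitely generated;

(2) $Lv/N$ is graded-simple;

(3) $N$ contains every minimal graded left ideal that lies in $Lv$.
\end{lemma}

\begin{proof}
The claim about $\Omega$ is immediate from (CK-1) in case (a). In case (b) we have
$\epsilon_j\epsilon_n=\epsilon_n\epsilon_j=\epsilon_n$ for $j\le n$, so the
differences are orthogonal idempotents. Infinitely many of the vertices $r(p_n)$
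are bifurcations, since otherwise $r(p_n)$ would be unbranched for large $n$. If
$r(p_n)$ emits an edge $f\neq e_{n+1}$, then
$(\epsilon_n-\epsilon_{n+1})p_nf=p_nf\neq0$. Thus $\Omega$ is infinite.

(1) The module $N$ is a direct sum of infinitely many non-zero modules.

(2) By (1), $N\neq Lv$. We apply Lemma \ref{simple} to $m=v+N$. In case (a),
$qq^*m=m$ if $q=v$, and $qq^*m=0$ if $s(q)\neq v$. Any other path $q$ begins with
an edge $e\in s^{-1}(v)$, so $qq^*=qq^*ee^*\in N$ and $qq^*m=0$. In case (b),
$v-\epsilon_n\in N$ by telescoping, so $m=\epsilon_nm$ for all $n$. If $|q|=n$,
then $qq^*m=qq^*p_np_n^*m$, which is $m$ if $q=p_n$ and $0$ otherwise.

(3) If such an ideal $S$ were not contained in $N$, then $Lv=S\oplus N$ by (2).
This would make $N$ cyclic, contrary to (1).
\end{proof}

\begin{proposition}\label{ideals}
If $S$ is a minimal graded left ideal of $L$, then $Sp=Lu$ for some path $p$ whose
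range $u$ is unbranched. In particular, $S$ is isomorphic to a shift of $Lu$.
\end{proposition}

\begin{proof}
Fix $0\neq a\in S$. Whenever $ap\neq0$, the left ideal $Sp$ is minimal graded and
lies in $Lr(p)$. By Corollary \ref{minimal}, it is enough to find $p$ with
$ap\neq0$ and $r(p)$ unbranched. Suppose there is no such path.

Let $ap\neq0$ and $u=r(p)$. Then $u$ is not a sink, and
$ap\in\bigoplus_{s(e)=u}Lee^*$. This holds by (CK-2) if $u$ is regular, and by
Lemma \ref{key}(3) if $u$ is an infinite emitter. Hence $ape\neq0$ for some edge
$e$. Starting at a vertex $v$ with $av\neq0$, we thus build an infinite path whose
initial subpaths $p_n$ all satisfy $ap_n\ne0$. By supposition it contains no
unbranched vertex, so we are in situation (b), and $av\in N$ by Lemma
\ref{key}(3). But $(\epsilon_j-\epsilon_{j+1})p_n=0$ for $n>j$, so $ap_n=0$ for
large $n$, a contradiction.
\end{proof}

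\textbf{The matrix algebras}: Let $A$ be a graded ring, $\Lambda$ a set and
$\bar\delta=(\delta_i)_{i\in\Lambda}$ a family of integers. We write
$M_\Lambda(A)(\bar\delta)$ for the ring of $\Lambda\times\Lambda$ matrices over $A$
with finitely many non-zero entries, graded by
$\deg e_{ij}(a)=\deg(a)+\delta_i-\delta_j$.

Call two unbranched vertices \emph{equivalent} if their trees meet. This relation
is transitive because the paths starting at an unbranched vertex are comparable. A
class consists either of line points or of the Laurent vertices leading to one
cycle without exits. Let $X$ contain one vertex from each class of line points,
chosen to be the sink if the class has one. Let $Y$ contain one vertex $w$ from
each cycle without exits, and let $t_w$ be the length of that cycle.

Put $C_w=T(w)$ for $w\in X$ and $C_w=\{w\}$ for $w\in Y$. Let $\Lambda_w$ be the
set of paths that end in $C_w$ and have no proper initial subpath ending in $C_w$.
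For $p\in\Lambda_w$ let $\hat p$ be the shortest path from $w$ to $r(p)$, and put
$\bar\delta_w=(|p|-|\hat p|)_{p\in\Lambda_w}$.

\begin{theorem}\label{socle}
The graded socle of $L$ is the ideal generated by the line points and the Laurent
vertices of $E$, and
\begin{equation}\label{M}
\Soc(L)\cong_{gr}\bigoplus_{w\in X}M_{\Lambda_w}(K)(\bar\delta_w)\ \oplus\
\bigoplus_{w\in Y}M_{\Lambda_w}(K[x^{t_w},x^{-t_w}])(\bar\delta_w).
\end{equation}
\end{theorem}

\begin{proof}
Let $I$ be the ideal generated by the unbranched vertices. Corollary \ref{minimal}
gives $I\subseteq\Soc(L)$. If $S$ is a minimal graded left ideal, Proposition
\ref{ideals} gives an unbranched vertex $u$ with $uS\neq0$, and then
$S=LuS\subseteq I$. So $I=\Soc(L)$.

Fix $w\in X\cup Y$. The corner $wLw$ is spanned by the $pq^*$ where $p$ and $q$
start at $w$ and have the same range. If $w\in X$, then $p=q$, so $wLw=Kw$ by
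\eqref{U}. If $w\in Y$ and $c$ is the cycle based at $w$, then $p=c^iq$ or $q=c^ip$
for some $i\geq0$, so $pq^*$ is $c^i$ or $(c^*)^i$. Since $cc^*=c^*c=w$, and the
integer powers of $c$ are non-zero and have distinct degrees,
$wLw\cong_{gr}K[x^{t_w},x^{-t_w}]$.

For $p\in\Lambda_w$ put $b_p=p\hat p^{\,*}\in Lw$. Distinct members of $\Lambda_w$
are not comparable, so \eqref{U} gives
\begin{equation}\label{B}
b_p^*b_q=\delta_{p,q}\,w\qquad(p,q\in\Lambda_w).
\end{equation}
Consider a monomial $\alpha\beta^*$ with $s(\beta)=w$. We may assume that
$r(\alpha)\in C_w$. This is automatic if $w\in X$. If $w\in Y$, we prolong $\alpha$
and $\beta$ along the cycle up to $w$, which by \eqref{U} does not change
$\alpha\beta^*$. Then $\alpha=p\gamma$ with $p\in\Lambda_w$, and
$\alpha\beta^*=b_p(\hat p\gamma\beta^*)$. Hence $Lw=\sum_pb_p\,wLw$ and, applying
the involution, $wL=\sum_q wLw\,b_q^*$. The degree-preserving map
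\[
M_{\Lambda_w}(wLw)(\bar\delta_w)\longrightarrow LwL,\qquad
(a_{pq})\longmapsto\sum_{p,q}b_pa_{pq}b_q^*
\]
is therefore onto. By \eqref{B} it is multiplicative and injective.

An unbranched vertex $u$ is equivalent to some $w\in X\cup Y$. If $p$ and $q$ are
paths from $u$ and $w$ with a common range, then $u=(pq^*)w(qp^*)\in LwL$. So $I$
is the sum of the ideals $LwL$. Distinct $w,w'\in X\cup Y$ have disjoint trees, so
$wLw'=0$. These ideals thus annihilate one another, and since each has local
units, their sum is direct.
\end{proof}

\textbf{Remark}: If $w$ is a sink or $w\in Y$, the entries of $\bar\delta_w$ are
the lengths of the paths that end at $w$ and do not run through a whole cycle based
at $w$, exactly as in \cite{HR}. For a line point with infinite tree, the paths
ending at $w$, which are used in \cite{HR}, do not suffice. For the graph
$w\to\bullet\to\bullet\to\cdots$ there is only one such path, whereas
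$L\cong_{gr}M_{\mathbb N}(K)(0,-1,-2,\dots)$. This case is also treated in
\cite[Section 5.2]{HV2}.

\section{Leavitt Path Algebras whose graded-simple modules are finitely presented}

A module is \emph{finitely presented} if it is the cokernel of a map between
finitely generated projective modules. The proof below works whether or not the
presentation is required to be graded. Condition (4) says that neither of the
situations (a) and (b) occurs in $E$.

\begin{theorem}\label{fp}
The following are equivalent:

(1) Every graded-simple $L$-module is finitely presented;

(2) $L$ is graded semi-simple;

(3) $E$ is row-finite, and for each vertex $u$ there is an $n\geq0$ such that all
paths of length at least $n$ starting at $u$ end at line points or Laurent
vertices;

(4) $E$ is row-finite, and every infinite path contains a line point or a Laurent
vertex.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (4). If (4) fails, Lemma \ref{key} gives a graded-simple module
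$Lv/N$ with $N$ not finitely generated. As $Lv$ is cyclic and projective,
Schanuel's lemma shows that $Lv/N$ is not finitely presented.

(4) $\Rightarrow$ (3). Consider the paths from $u$ whose range is not unbranched.
This set is closed under taking initial subpaths. It forms a finitely branching
tree with no infinite branch, so it is finite by K\"onig's lemma.

(3) $\Rightarrow$ (2). Applying (CK-2) repeatedly, write $u=\sum pp^*$, where $p$
runs over the paths from $u$ that have length $n$, or are shorter and end at a
sink. Each $r(p)$ is unbranched, so $u\in\Soc(L)$ by Corollary \ref{minimal}.
Hence $L=\Soc(L)$.

(2) $\Rightarrow$ (1). A graded-simple module is generated by a homogeneous element
$m=vm$ for some vertex $v$, so it is a graded quotient of a shift of $Lv$. By (2)
the quotient map splits, and the module is finitely generated and projective.
\end{proof}

\section{Leavitt Path Algebras that are graded self-injective}

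The algebra $L$ is \emph{graded left (right) self-injective} if it is injective in
the category of graded left (right) $L$-modules and degree-preserving maps. The
obstacle to this property is the following consequence of the maximality of $N$.

\begin{lemma}\label{zeroone}
Let $v$ and $\Omega$ be as in Lemma \ref{key}, and let $a\in Lv$ be homogeneous.
Then either $ad=0$ for all but finitely many $d\in\Omega$, or $ad\neq0$ for all but
finitely many $d\in\Omega$.
\end{lemma}

\begin{proof}
Each $y\in N$ satisfies $yd=0$ for all but finitely many $d\in\Omega$. This settles
the case $a\in N$. If $a\notin N$, Lemma \ref{key}(2) gives $v=ba+y$ with $b\in L$
and $y\in N$. Then $bad=d\neq0$ whenever $yd=0$.
\end{proof}

\begin{theorem}\label{inj}
The following are equivalent, and hold exactly when the conditions of Theorem
\ref{fp} hold:

(1) $L$ is graded left (equivalently, right) self-injective;

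(2) $E$ is row-finite, its cycles have no exits, and every infinite path has a tail
that starts at a line point or has the form $ccc\cdots$ for a cycle $c$;

(3) $L$ is graded isomorphic to the direct sum of matrix algebras in \eqref{M}.
\end{theorem}

\begin{proof}
Condition (2) restates Theorem \ref{fp}(4). Indeed, a vertex on a cycle without
exits is a Laurent vertex. Conversely, an infinite path through a Laurent vertex
has a tail $ccc\cdots$, and if $c$ is any cycle for which $ccc\cdots$ contains an
unbranched vertex, then $c$ has no exit.

(1) $\Rightarrow$ (2). If (2) fails, take $v$ and $\Omega$ as in Lemma \ref{key},
and partition $\Omega$ into two infinite sets $\Omega_0$ and $\Omega_1$. On the
graded right ideal $\bigoplus_{d\in\Omega}dL\subseteq vL$, consider the map to $L$
which is zero on $dL$ for $d\in\Omega_0$ and the identity on $dL$ for
$d\in\Omega_1$. By right self-injectivity it extends to a graded homomorphism
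$\phi:vL\to L$. The element $a=\phi(v)\in L_0v$ satisfies $ad=\phi(d)$. So $ad=0$
for $d\in\Omega_0$ and $ad=d\neq0$ for $d\in\Omega_1$, contradicting Lemma
\ref{zeroone}.

(2) $\Rightarrow$ (3). By Theorem \ref{fp}, $L=\Soc(L)$. Now apply Theorem
\ref{socle}.

(3) $\Rightarrow$ (1). In $K$ and in $K[x^t,x^{-t}]$, non-zero homogeneous elements
are invertible. Hence each column of each matrix algebra in \eqref{M} is a minimal
graded left ideal, and $L$ is graded semi-simple. Every graded module is a quotient
of a direct sum of shifts of $L$, so it is graded semi-simple too. Thus every
graded monomorphism splits, and every graded module, in particular $L$, is graded
injective.
\end{proof}

\end{document}
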